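\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of the Mironov--Zheglov theorem on commuting
differential operators with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mironov and Zheglov proved that for every $m\ge 1$ every Weierstrass cubic is
the spectral curve of commuting operators $L_4=(\partial_x^2+V)^2+W$, $L_6$,
where $V$ and $W$ are polynomials of degrees $m+2$ and $m$. We give a short
proof. The equation on $V,W$ degenerates to $p^3+vp'^2=0$, which is solved by
counting the roots of $p'$, and the dimension theorem deforms the solution. The
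proof also shows that the leading coefficient of $W$ can be prescribed. As a
consequence, for each cubic the pairs of operators fall into uncountably many
orbits of the automorphism group of the first Weyl algebra.
\end{abstract}

\section{Introduction}

Let $A_1=\C[x][\partial_x]$ be the first Weyl algebra, and let
$$
 F(z)=z^3+c_2z^2+c_1z+c_0,\qquad c_j\in\C,
$$
be any monic cubic, possibly with multiple roots. Automorphisms of $A_1$ permute
the solutions of
\begin{equation}\label{XY}
 Y^2=F(X),\qquad X,Y\in A_1.
\end{equation}
Berest conjectured that a generic equation of genus one has infinitely many
orbits of solutions. For this conjecture and its relation to the Dixmier
conjecture see \cite{MZ}.

We use the standard terminology. By a theorem of Burchnall and Chaundy \cite{BC},
commuting differential operators $L,M$ of positive orders are algebraically
dependent. The plane curve defined by their relations is the {\it spectral
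curve}. The {\it rank} is the number of independent solutions of $L\psi=z\psi$,
$M\psi=w\psi$ at a generic point $(z,w)$ of this curve. Krichever and Novikov
\cite{KN} described the pairs of rank two with an elliptic spectral curve,
Grinevich \cite{G} determined which of them have rational coefficients, and
Gr\"unbaum \cite{Gr} gave elementary formulas for pairs of orders four and six.
These formulas have denominators, so they do not show directly which degrees can
occur for polynomial coefficients.

Our aim is a short proof of the following result. Apart from the freedom to
choose $\beta$, it is the main theorem of Mironov and Zheglov
\cite[Theorem 1.1]{MZ}.

\begin{theo}\label{main1}
Let $F$ be as above, $m\ge1$ an integer and $\beta\in\C\setminus\{0\}$. There
exist polynomials
$$
 V=\frac{\beta}{2m^2}\,x^{m+2}+\dots,\qquad W=\beta x^m+\dots
$$
of degrees $m+2$ and $m$, and an operator $L_6\in A_1$ of order six, such that
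$L_6$ and
$$
 L_4=(\partial_x^2+V)^2+W
$$
form a commuting pair of rank two with spectral curve $w^2=F(z)$.
\end{theo}

For $m=1$, $\beta=2$ and $F=z^3+c_0$ one can take Dixmier's operator
$L_4=(\partial_x^2+x^3-c_0)^2+2x$ from \cite{D}.

Mironov and Zheglov deduced that \eqref{XY} has infinitely many orbits of
solutions \cite[Theorem 1.2]{MZ}. The parameter $\beta$ gives a little more.

\begin{theo}\label{main2}
For every $F$ the solutions of \eqref{XY} form uncountably many orbits of
$\Aut(A_1)$.
\end{theo}

Let us compare our proof with that of \cite{MZ}. Both start from the same
differential equation on $V,W$, which goes back to \cite{M}. From \cite{MZ} we
also take the idea of differentiating this equation to lower the number of
conditions, and of applying the dimension theorem at a monomial solution of a
limiting system. The hard step there is to bound the dimension of the limiting
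system. It is done for the differentiated equation, by estimating the ranks of
Jacobi matrices near a possibly singular point, with an induction and several
cases. We pass to the limit in the undifferentiated equation instead. The limit
is $p^3+vp'^2=0$, and it has exactly one normalized solution, so no Jacobi
matrices or local analysis are needed. We also verify the commutation directly,
by squaring one operator of order two, and so avoid Baker--Akhiezer functions
and Tyurin parameters. Singular curves need no separate treatment.

Several related results are known. Non-self-adjoint pairs with polynomial
coefficients of arbitrary degree were obtained in \cite{ZMS}. Gundareva
\cite{Gu} proved that the set of orbits over $\mathbb Q$ is infinite for an
elliptic curve with a rational point. In higher genus, infinite sets of orbits
were found for special hyperelliptic curves in \cite[Theorem 1.3]{MZ} and for
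generic curves of genus two in \cite{DM}. The last two results use different
operators, are independent of Theorem \ref{main1}, and are not treated here.

\section{Reduction to a differential equation}

We write $\partial=\partial_x$ and consider the equation
\begin{equation}\label{E}
 F(u)+Vu'^2+\tfrac12u'u'''-\tfrac14u''^2=0,\qquad u,V\in\C[x],\quad u'\ne0.
\end{equation}
Since $(\frac12u'u'''-\frac14u''^2)'=\frac12u'u''''$, the derivative of its left
side is divisible by $u'$. Dividing, we see that \eqref{E} implies
\begin{equation}\label{G}
 F'(u)+V'u'+2Vu''+\tfrac12u''''=0.
\end{equation}
With $W=-2u-c_2$, equation \eqref{E} is the genus one case of Mironov's equation
\cite{M}; see \cite[Corollary 2]{MZ}. We prove that it is sufficient for
commutation. The operator $T$ below is read off from the second order equation
for common eigenfunctions in \cite{M}, and testing operator identities on
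eigenfunctions is the classical method of \cite{BC}.

\begin{lemma}\label{comm}
Let $u,V$ satisfy \eqref{E}, and put $H=\partial^2+V$. Then
$$
 L_4=H^2-2u-c_2,\qquad L_6=HL_4-uH+u'\partial-\tfrac12u''
$$
form a commuting pair of rank two with spectral curve $w^2=F(z)$.
\end{lemma}

\begin{proof}
Fix $z\in\C$ and put
$$
 Q=z-u,\qquad R=QV+\tfrac12Q'',\qquad
 T=QH-Q'\partial+\tfrac12Q''=Q\partial^2-Q'\partial+R.
$$
The Leibniz rule gives
\begin{align*}
 \partial\circ T&=Q\partial^3+(R-Q'')\partial+R',\\
 \partial^2\circ T&=Q\partial^4+Q'\partial^3+(R-Q'')\partial^2
 +(2R'-Q''')\partial+R''.
\end{align*}
As $2R-Q''=2QV$, it follows that
\begin{align*}
 T^2&=Q^2(\partial^4+2V\partial^2+2V'\partial)+QR''-Q'R'+R^2\\
 &=Q^2H^2+Q\left(V'Q'+2VQ''+\tfrac12Q''''\right)
   -\left(VQ'^2+\tfrac12Q'Q'''-\tfrac14Q''^2\right)\\
 &=Q^2H^2+QF'(u)+F(u),
\end{align*}
where the last step uses $Q'=-u'$, \eqref{G} and \eqref{E}. By Taylor's formula,
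$F(z)=F(u)+QF'(u)+Q^2(z+2u+c_2)$. Therefore
\begin{equation}\label{square}
 T^2-F(z)=Q^2(L_4-z).
\end{equation}

Let $K_z$ be the four-dimensional kernel of $L_4-z$ in $\C[[x]]$. Since $Q\ne0$,
it is also the kernel of $T^2-F(z)$, so $T$ preserves it. On $K_z$ we have
$HL_4=zH$, that is, $L_6=T$. Hence $[L_4,L_6]$ and $L_6^2-F(L_4)$ vanish on every
$K_z$. The sum of the eigenspaces $K_z$ is infinite-dimensional, whereas a nonzero
differential operator has a finite-dimensional kernel. Thus
$$
 [L_4,L_6]=0,\qquad L_6^2=F(L_4).
$$
The polynomial $w^2-F(z)$ generates all relations. Indeed, $f(L_4)+g(L_4)L_6=0$
forces $f=g=0$, since nonzero summands have orders $0$ and $2$ modulo $4$,
respectively. Finally, if $w^2=F(z)$, then by \eqref{square} the common
eigenspace is $\ker(T-w)$. It has dimension two for $z\ne u(0)$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

\subsection{Proof of Theorem \ref{main1}}

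We use one fact from algebraic geometry, the affine dimension theorem
\cite[Ch.~I, Proposition 7.1 and Exercise 1.9]{Ha}: each irreducible component of
the common zero set of $r$ polynomials on $\C^N$ has dimension at least $N-r$. In
particular, {\it if $r<N$, this set is either empty or infinite.}

\begin{prop}\label{exist}
For all $m\ge1$ and $a\in\C\setminus\{0\}$, equation \eqref{E} has a solution
$$
 u=ax^m+\dots,\qquad V=-\frac{a}{m^2}\,x^{m+2}+\dots,
$$
where the dots denote terms of lower degree.
\end{prop}

\begin{proof}
The triples $(s,p,v)$ with
$$
 s\in\C,\qquad p=ax^m+\sum_{j=1}^{m-1}p_jx^j,\qquad v=\sum_{j=0}^{m+2}v_jx^j
$$
form an affine space of dimension $1+(m-1)+(m+3)=2m+3$. Put
$F_s(z)=z^3+c_2s^mz^2+c_1s^{2m}z+c_0s^{3m}$, and let $S$ be the set of triples
for which the polynomial
$$
 E(x)=F_s(p)+vp'^2+s^{m+4}\left(\tfrac12p'p'''-\tfrac14p''^2\right)
$$
is zero.

{\it The set $S$ is defined by $2m+2$ polynomial equations.} As in \eqref{G}, we
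have $E'=p'G$, where
$$
 G=F_s'(p)+v'p'+2vp''+\tfrac12s^{m+4}p'''',\qquad \deg G\le 2m.
$$
Since $p'\ne0$, we have $E=0$ if and only if $E(0)$ and the $2m+1$ coefficients
of $G$ vanish.

{\it The set $S$ has exactly one point with $s=0$.} For $s=0$ the condition
$E=0$ reads
$$
 p^3+vp'^2=0.
$$
It implies that every root of $p'$ is a root of $p$. If $p$ has $k$ distinct
roots, of multiplicities $m_1,\dots,m_k$, then
$$
 m-1=\deg p'=\sum_{i=1}^k(m_i-1)=m-k,
$$
so $k=1$. Since $p(0)=0$, we get $p=ax^m$ and $v=-ax^{m+2}/m^2$. Conversely, this
pair satisfies the equation.

Thus $S$ is nonempty and is defined by fewer equations than unknowns. So it is
infinite, and hence contains a point with $s\ne0$. For this point put
$$
 u(x)=s^{-m}p(sx),\qquad V(x)=s^{-m-2}v(sx).
$$
The left side of \eqref{E} equals $s^{-3m}E(sx)=0$, and $u$ has leading term
$ax^m$. The coefficient of $x^{3m}$ in $E$ is $a^3+m^2a^2v_{m+2}=0$, so $V$ has
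leading term $-ax^{m+2}/m^2$.
\end{proof}

Now take $a=-\beta/2$ in Proposition \ref{exist}, put $W=-2u-c_2$ and apply
Lemma \ref{comm}. This proves Theorem \ref{main1}.

\subsection{Proof of Theorem \ref{main2}}

The pairs $(L_4,L_6)$ of Theorem \ref{main1} solve \eqref{XY}. It suffices to
show that two such pairs with $m\ge7$ which lie in one orbit have the same $m$
and the same $\beta^4$. This is a consequence of the next lemma. Its proof is a
shortened form of the triple commutator argument in \cite[Lemma 3.1]{MZ}.

\begin{lemma}\label{orbits}
Let $L=(\partial^2+V)^2+W$ and $\tilde L=(\partial^2+\tilde V)^2+\tilde W$, where
$V,W,\tilde V,\tilde W\in\C[x]$ and $\deg V>\max\{8,\deg W\}$. If
$\varphi(L)=\tilde L$ for some $\varphi\in\Aut(A_1)$, then
$\tilde W(x)=W(\varepsilon x+b)$ for some $\varepsilon,b\in\C$ with
$\varepsilon^4=1$.
\end{lemma}

\begin{proof}
Put $\xi=\varphi(x)$, $\eta=\varphi(\partial)$ and $n=\ord\xi$. Applying $\varphi$
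to the identity $[[[L,x],x],x]=24\partial$, we get
\begin{equation}\label{triple}
 [[[\tilde L,\xi],\xi],\xi]=24\eta.
\end{equation}
Since $\ord[A,\xi]\le\ord A+n-1$, this gives $\ord\eta\le3n+1$. If $n\ge1$, then
$$
 \ord\eta^2\le 8n<n\deg V=\ord V(\xi),
$$
so $\tilde L=(\eta^2+V(\xi))^2+W(\xi)$ has order $2n\deg V>4$, which is false.
Hence $\xi\in\C[x]$.

Taking the commutator of \eqref{triple} with $\xi$ and using $[\eta,\xi]=1$, we
find $\xi'^4=1$. So $\xi=\varepsilon x+b$ with $\varepsilon^4=1$, and
$\eta=\varepsilon^3\partial$ by \eqref{triple}. Therefore
$$
 \tilde L=(\partial^2+\varepsilon^2V(\xi))^2+W(\xi).
$$
The coefficient of $\partial^2$ gives $\tilde V=\varepsilon^2V(\xi)$, and then
$\tilde W=W(\xi)$.
\end{proof}

Since $\beta^4$ takes every nonzero complex value, Theorem \ref{main2} follows.

\end{document}
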